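\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\swapnumbers
\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fpsl}{\mathfrak{psl}}
\newcommand{\fosp}{\mathfrak{osp}}
\newcommand{\CC}{\mathbb C}
\newcommand{\cU}{\mathcal U}
\newcommand{\Ug}{\widetilde{\mathcal U}}
\newcommand{\Zg}{\mathcal Z(\mathfrak g)}
\newcommand{\Zo}{\mathcal Z(\mathfrak g_0)}
\newcommand{\Sh}{\mathcal S(\mathfrak h)}
\newcommand{\wdM}{\widetilde M}
\newcommand{\wdchi}{\widetilde\chi}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
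\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of the Annihilation Theorem]{A short proof of the
Annihilation Theorem for basic classical Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gorelik's theorem that the annihilator of a strongly
typical Verma module over a basic classical Lie superalgebra is generated by
central elements. The theorem is deduced from Duflo's theorem for the even part
by means of a relative trace. One argument covers both type I and type II.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
By a theorem of Duflo, the annihilator of a Verma module over a complex reductive
Lie algebra is generated by central elements. For Lie superalgebras a restriction
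on the highest weight is needed, already for $\fosp(1,2)$.

Let $\fg=\fg_0\oplus\fg_1$ be one of the complex Lie superalgebras
\[
\fgl(m,n),\quad \fsl(m,n),\quad \fpsl(n,n),\quad \fosp(m,2n),\quad
D(2,1,\alpha),\quad F(4),\quad G(3),
\]
with an arbitrary triangular decomposition. Write $\Ug$ for its enveloping
algebra and $\Zg$ for the centre of $\Ug$. A Verma module of highest weight
$\lambda-\rho$ is \emph{strongly typical} if $(\lambda,\beta)\neq0$ for every odd
root $\beta$. Our aim is a short proof of the following result of Gorelik
\cite{G2}.

\begin{thm}\label{main}
If $\wdM$ is a strongly typical Verma $\fg$-module, then
\[
\Ann_{\Ug}\wdM=\Ug\,\Ann_{\Zg}\wdM .
\]
\end{thm}

For $\fosp(1,2n)$ this is due to Gorelik and Lanzmann \cite{GL}. For type I it
also follows from the work of Penkov and Serganova \cite{PS}. The only proof we
know which covers all cases is that of \cite{G2}. It develops
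Parthasarathy--Ranga Rao--Varadarajan determinants for superalgebras and a
generic separation theorem. In type II it also uses Musson's classification of
primitive ideals, Gelfand--Kirillov dimension, and a case-by-case construction of
certain central characters of $\fg_0$, called perfect mates. None of these is
needed below. Apart from basic Lie theory, we use only Duflo's theorem for $\fg_0$
and the Kac--Sergeev description of $\Zg$.

\subsection{}\label{outline}
Here is the plan. Let $\cU$ be the enveloping algebra of $\fg_0$, let $\Zo$ be its
centre, and set $\wdchi:=\Ann_{\Zg}\wdM$. A convexity argument gives a Verma
$\fg_0$-module $M$ such that $M$ is a generalized eigenspace of $\Zo$ in $\wdM$,
and $\wdM$ is a generalized eigenspace of $\Zg$ in $\Ug\otimes_{\cU}M$. Set
$\chi:=\Ann_{\Zo}M$. We find $c\in\Zg\setminus\wdchi$ and $z\in\Zo$ with
\[
c\Ann\wdM\subseteq\Ug\chi,\qquad
\chi z\subseteq\Ug\wdchi,\qquad
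\Tr(z):=\sum_I x_Izy_I\in\Zg\setminus\wdchi ,
\]
where $\{x_I\},\{y_I\}$ are dual bases of $\Ug$ over $\cU$. The two inclusions
show that $c\Tr(z)$ multiplies $\Ann\wdM$ into $\Ug\wdchi$. Since $c\Tr(z)$ is a
non-zero scalar modulo $\wdchi$, the theorem follows.

\subsection{}
Several ingredients are borrowed. The idea of matching $\wdchi$ with a mate $\chi$
comes from \cite{G2}, and condition (a) of Lemma~\ref{extremal} is the criterion
for a mate in \cite[8.3.4]{G2}. Comparing weights by an extremality argument is
familiar from the theory of translation functors, see \cite{BG}. The
$\fg_0$-filtration of a Verma module and the polynomial equation used in
Lemma~\ref{cut} are Musson's \cite{M1}. The dual bases come from Bell and
Farnsteiner \cite{BF}, see also \cite[3.2]{G1}. The map $\Tr$ is a relative trace
in the sense of Higman \cite{H}, and a sign-twisted relative of it produces the
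anticentre in \cite[3.3]{G1}.

The closest work besides \cite{G2} is its sequel \cite{G3}. There Duflo's theorem
is applied to $\Ug\otimes_{\cU}M$ as in~\ref{proof}, and the $\wdchi$-component of
this module is identified with $\wdM$. That identification is deduced from
Theorem~\ref{main}, and \cite[3.5.2]{G3} notes that an independent proof would be
useful. Our contribution is the uniform choice of $M$, which gives such a proof,
and the use of $\Tr(z)$ to pass from it to the annihilator.

\subsection{Content of the paper}
Section~\ref{prelim} collects standard material. Theorem~\ref{main} is proved in
Section~\ref{sectproof} for all $\fg$ except $\fsl(n,n)$ and $\fpsl(n,n)$. These
two are reduced to $\fgl(n,n)$ in Section~\ref{sectsl}, which completes the proof.

Section~\ref{sectcons} is a supplement. It recovers the description of
$\Ug/\Ann\wdM$ and the Separation Theorem for type I from \cite{G2}, and the
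Morita equivalence of central quotients from \cite{G3}.

\section{Preliminaries}\label{prelim}

In Sections~\ref{prelim} and~\ref{sectproof} we assume that $\fg$ is neither
$\fsl(n,n)$ nor $\fpsl(n,n)$. Modules are regarded as ungraded modules over
associative algebras.

\subsection{Notation}
Fix a Cartan subalgebra $\fh\subseteq\fg_0$. It carries a non-degenerate form
$(-,-)$, invariant under the Weyl group $W$ of $\fg_0$. The set $\Delta_1$ of odd
roots is stable under $W$ and under $-1$, and the odd root spaces are
one-dimensional.

A triangular decomposition $\fg=\fn^-\oplus\fh\oplus\fn^+$ is given by an element
$h_0\in\fh$ such that the \emph{height} $\re\alpha(h_0)$ of each root $\alpha$ is
non-zero. The positive roots are those of positive height. Put
$\fb:=\fh\oplus\fn^+$ and $\rho:=\rho_0-\rho_1$, where $\rho_0$ and $\rho_1$ are
the half-sums of the positive even and positive odd roots.

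We label Verma modules by shifted weights. Thus $\wdM(\lambda)$ is the Verma
$\fg$-module of highest weight $\lambda-\rho$, and $M(\mu)$ is the Verma
$\fg_0$-module of highest weight $\mu-\rho_0$. Every endomorphism of a Verma
module is a scalar. Set
\[
t(\lambda):=\prod_{\beta\in\Delta_1^+}(\lambda,\beta).
\]
Then $t^2\in\Sh^W$, and $\wdM(\lambda)$ is strongly typical iff $t(\lambda)\neq0$.
We write $\Ind$ for $\Ug\otimes_{\cU}-$.

\subsection{The even part}\label{even}
We use three classical facts about the reductive Lie algebra $\fg_0$.
\begin{enumerate}
\item An element $a\in\Zo$ acts on $M(\mu)$ by a scalar $a(\mu)$, and this
identifies $\Zo$ with $\Sh^W$ (Harish-Chandra).
\item One has $\Ann_{\cU}M(\mu)=\cU\Ann_{\Zo}M(\mu)$ for all $\mu$
(Duflo; see \cite[8.4.3]{D}).
\item The ideals $\Ann_{\cU}M(\mu)$, for $\mu$ in a Zariski dense subset of
$\fh^*$, have zero intersection.
\end{enumerate}

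\subsection{The centre}\label{centre}
The elements of weight zero in $\Ug$ are even, so the supercentre $\Zg$ is also
the centre of the associative algebra $\Ug$. An element $c\in\Zg$ acts on
$\wdM(\lambda)$ by a scalar $c(\lambda)$. By the theorem of Kac and Sergeev
(\cite{K,S,G4}; see also \cite[Chapter~13]{M2}), the functions so obtained are
exactly the $p\in\Sh^W$ such that $p(\lambda+s\beta)=p(\lambda)$ whenever $\beta$
is an isotropic root, $(\lambda,\beta)=0$ and $s\in\CC$.

In particular, for each $f\in\Sh^W$ there is $c_f\in\Zg$ with
\begin{equation}\label{cf}
c_f(\lambda)=t(\lambda)^2f(\lambda)\quad\text{for all }\lambda\in\fh^*.
\end{equation}
Hence, if $t(\lambda)\ne0$ and $\lambda'\notin W\lambda$, the modules
$\wdM(\lambda)$ and $\wdM(\lambda')$ have different central characters.

\subsection{The relative trace}
Let $x_1,\dots,x_N$ be a basis of $\fg_1$. For $I\subseteq\Omega:=\{1,\dots,N\}$
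let $x_I$ be the ordered product of the $x_i$ with $i\in I$. The $x_I$ form a basis
of $\Ug$ both as a left and as a right $\cU$-module. Thus
$\Ind L=\bigoplus_Ix_I\otimes L$ for any $\fg_0$-module $L$, and
\begin{equation}\label{annind}
\Ann_{\Ug}\Ind L\subseteq\bigoplus_I x_I\Ann_{\cU}L .
\end{equation}

\begin{lem}[\cite{BF}]\label{frob}
There is a basis $\{y_I\}$ of the left $\cU$-module $\Ug$ such that
\[
\sum_I ux_I\otimes y_I=\sum_I x_I\otimes y_Iu
\quad\text{in }\ \Ug\otimes_{\cU}\Ug,\quad\text{for all }u\in\Ug .
\]
\end{lem}

\begin{proof}
The subspaces $\mathcal F_k:=\sum_{|I|\le k}x_I\cU$ are $\cU$-bimodules and form
an algebra filtration. Define $\phi\colon\Ug\to\cU$ by
$u\equiv x_\Omega\phi(u)$ modulo $\mathcal F_{N-1}$. Since $\Delta_1=-\Delta_1$,
the $\fg_0$-module $\Lambda^N\fg_1$ is trivial. So $x_\Omega$ commutes with $\cU$
modulo $\mathcal F_{N-1}$, and $\phi$ is a map of $\cU$-bimodules.

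For $|J|\le|I|$ one has $\phi(x_{\Omega\setminus I}x_J)=\pm\delta_{IJ}$. The matrix
$\bigl(\phi(x_{\Omega\setminus I}x_J)\bigr)$ is therefore triangular and
invertible over $\cU$. Applying its inverse to the $x_{\Omega\setminus I}$ gives a
left basis $\{y_I\}$ with $\phi(y_Ix_J)=\delta_{IJ}$. It follows that
$u=\sum_Jx_J\phi(y_Ju)=\sum_I\phi(ux_I)y_I$ for all $u$. Hence both sides of the
required identity equal $\sum_{I,J}x_J\phi(y_Jux_I)\otimes y_I$.
\end{proof}

If $a\in\Ug$ commutes with $\cU$, then $u\otimes u'\mapsto uau'$ is well defined
on $\Ug\otimes_{\cU}\Ug$. The lemma then gives
\[
\Tr(a):=\sum_Ix_Iay_I\in\Zg .
\]

\subsection{Verma filtrations}
Let $\Sigma$ be the set of subsets $\sigma\subseteq\Delta_1$ containing exactly
one root from each pair $\pm\beta$. Put
$\nu_\sigma:=\frac12\sum_{\beta\in\sigma}\beta$. The group $W$ permutes $\Sigma$,
and $\nu_{w\sigma}=w\nu_\sigma$.

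\begin{lem}\label{filt}
Let $\lambda,\mu\in\fh^*$.
\begin{enumerate}
\item[(i)] The $\fg_0$-module $\wdM(\lambda)$ has a filtration with factors
$M(\lambda+\nu_\sigma)$, $\sigma\in\Sigma$.
\item[(ii)] The $\fg$-module $\Ind M(\mu)$ has a filtration with factors
$\wdM(\mu-\nu_\sigma)$, $\sigma\in\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
The sums of the subsets of $\Delta_1^+$ are the weights $\rho_1-\nu_\sigma$,
$\sigma\in\Sigma$.

(i) By the PBW theorem, $\wdM(\lambda)$ is a free $\cU(\fn_0^-)$-module on vectors
$v_1,v_2,\dots$ of weights $\lambda+\nu_\sigma-\rho_0$. Number them by
non-increasing height. Then $\fn_0^+v_k\subseteq\sum_{j<k}\cU(\fn_0^-)v_j$, so the
partial sums $\sum_{j\le k}\cU(\fn_0^-)v_j$ form the required filtration.

(ii) The module $\Ind M(\mu)$ is induced from the $\fb$-module
$\cU(\fb)\otimes_{\cU(\fb_0)}\CC_{\mu-\rho_0}$, whose weights are
$\mu-\nu_\sigma-\rho$. Filter this $\fb$-module by height, with one-dimensional
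factors, and induce.
\end{proof}

The centre acts by scalars on each factor. Each of the two modules is therefore
the direct sum of the generalized eigenspaces of the corresponding centre, and
each summand is filtered by the factors having its central character.

\begin{lem}[\cite{LM}]\label{faithful}
An element $u\in\Ug$ which annihilates every $\wdM(\lambda)$ is zero.
\end{lem}

\begin{proof}
The Casimir element acts on $\wdM(\lambda)$ by $(\lambda,\lambda)$. For $\mu$ in a
non-empty Zariski open set, it separates the distinct weights among the
$\mu-\nu_\sigma$. Each of its generalized eigenspaces in $\Ind M(\mu)$ is then a
weight module filtered by copies of a single $\wdM(\lambda)$. Such a module is
generated by its highest weight space, so it is a quotient of a sum of copies of
$\wdM(\lambda)$. Hence $u\Ind M(\mu)=0$ for these $\mu$. Now apply \eqref{annind}
and~\ref{even}(3).
\end{proof}

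In particular, $c\in\Zg$ is determined by the function $\lambda\mapsto c(\lambda)$.

\section{Annihilation Theorem}\label{sectproof}

Fix $\lambda\in\fh^*$ with $t(\lambda)\ne0$. Set $\wdM:=\wdM(\lambda)$ and
$\wdchi:=\Ann_{\Zg}\wdM$.

\subsection{Choice of a Verma $\fg_0$-module}

\begin{lem}\label{extremal}
There is $\tau\in\Sigma$ such that $\mu:=\lambda+\nu_\tau$ satisfies, for every
$\sigma\neq\tau$,
\[
\text{\rm(a)}\quad\lambda+\nu_\sigma\notin W\mu,
\qquad\qquad
\text{\rm(b)}\quad\mu-\nu_\sigma\notin W\lambda .
\]
\end{lem}

\begin{proof}
Let $W_\lambda$ be the stabilizer of $\lambda$. Let $E$ be the real vector space of
$W_\lambda$-invariant $\mathbb R$-linear maps $\fh^*\to\mathbb R$. We claim that
some $\xi\in E$ satisfies
\[
\xi(w\lambda)<\xi(\lambda)\ \text{ for all }w\in W\setminus W_\lambda,
\qquad
\xi(\beta)\ne0\ \text{ for all }\beta\in\Delta_1 .
\]
The first condition is open in $E$. It holds for $\xi=\langle\lambda,-\rangle$,
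where $\langle-,-\rangle$ is any $W$-invariant Euclidean inner product on the real
vector space $\fh^*$. Next, the real and imaginary parts of $(\lambda,-)$ belong to
$E$, and $(\lambda,\beta)\ne0$. So the second condition removes only finitely many
hyperplanes from $E$. This proves the claim.

Put $\tau:=\{\beta\in\Delta_1\mid\xi(\beta)>0\}$. Then $W_\lambda$ fixes $\tau$,
and $\xi(\nu_\sigma)<\xi(\nu_\tau)$ for $\sigma\ne\tau$. Applying $\xi$, we obtain
\[
w\lambda+\nu_\sigma=\lambda+\nu_\tau
\quad\Longrightarrow\quad w\in W_\lambda\ \text{ and }\ \sigma=\tau .
\]
This gives (b). If $w(\lambda+\nu_\sigma)=\mu$, the same implication yields
$w\in W_\lambda$ and $w\sigma=\tau$, whence $\sigma=\tau$. This gives (a).
\end{proof}

Fix any $\tau$ satisfying (a) and (b). Set $M:=M(\mu)$ and $\chi:=\Ann_{\Zo}M$.

By (a), $M$ is the only factor in Lemma~\ref{filt}(i) with central character
$\chi$. We may thus identify
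\begin{equation}\label{res}
M=\{v\in\wdM\mid\chi v=0\}.
\end{equation}
By (b) and~\ref{centre}, $\wdM$ is the only factor in Lemma~\ref{filt}(ii) with
central character $\wdchi$. Therefore
\begin{equation}\label{ind}
\Ind M\cong\wdM\oplus K,\qquad cK=0\ \text{ for some }c\in\Zg\setminus\wdchi .
\end{equation}
For $c$ one can take a product of central elements outside $\wdchi$, one
annihilating each factor of $K$.

\subsection{The element $z$}

\begin{lem}\label{cut}
There is $z\in\Zo$ with $z(\mu)=1$ and $\chi z\subseteq\Ug\wdchi$.
\end{lem}

\begin{proof}
Take $a\in\Zo$. For a variable weight $\eta$ and an indeterminate $s$, write
\[
\prod_{\sigma\in\Sigma}\bigl(s-a(\eta+\nu_\sigma)\bigr)=\sum_kf_k(\eta)s^k .
\]
Since $W$ permutes $\Sigma$, the $f_k$ lie in $\Sh^W$. By \eqref{cf} and
Lemma~\ref{filt}(i), the element $\sum_kc_{f_k}a^k$ annihilates every
$\wdM(\eta)$. By Lemma~\ref{faithful} it is zero. Reducing modulo $\wdchi$ and
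dividing by $t(\lambda)^2$, we get
\begin{equation}\label{chareq}
\prod_{\sigma\in\Sigma}\bigl(a-a(\lambda+\nu_\sigma)\bigr)\in\Ug\wdchi .
\end{equation}

Consider the $a\in\chi$ such that $a(\lambda+\nu_\sigma)\ne0$ for all
$\sigma\ne\tau$. By (a) they form the complement of finitely many hyperplanes in
$\chi$, so they span $\chi$. Choose among them generators $a_1,\dots,a_r$ of the
ideal $\chi$, and put
\[
z_j:=\prod_{\sigma\ne\tau}\Bigl(1-\frac{a_j}{a_j(\lambda+\nu_\sigma)}\Bigr).
\]
Then $z_j(\mu)=1$, and $a_jz_j\in\Ug\wdchi$ by \eqref{chareq}. Take
$z:=z_1\cdots z_r$.
\end{proof}

Since $\chi z\wdM=0$ and $z(\mu)=1$, formula \eqref{res} shows that $z$ acts on
$\wdM$ as a projection onto $M$.

\begin{lem}\label{trace}
The central element $\Tr(z)$ does not belong to $\wdchi$.
\end{lem}

\begin{proof}
The action of $\Tr(z)$ on $\wdM$ is the composition
\[
\wdM\xrightarrow{\ \theta\ }\Ind M\xrightarrow{\ \pi\ }\wdM,\qquad
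\theta(v):=\sum_Ix_I\otimes zy_Iv,\qquad\pi(u\otimes m):=um .
\]
The map $\pi$ is a non-zero $\Ug$-homomorphism. The map $\theta$ is a
$\Ug$-homomorphism by Lemma~\ref{frob}, because $z$ commutes with $\cU$. It is also
non-zero: otherwise $zy_I\wdM=0$ for all $I$, and so
$M=z\wdM=\sum_I\cU zy_I\wdM=0$.

The element $c$ of \eqref{ind} kills $K$ and is invertible on $\wdM$. Hence
$\theta$ takes values in the summand $\wdM$, and $\pi$ vanishes on $K$. In this way
$\theta$ and $\pi$ become non-zero endomorphisms of $\wdM$, that is, non-zero
scalars. Thus $\pi\theta\neq0$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{proof}
Let $u\in\Ann\wdM$. By \eqref{ind}, $cu$ annihilates $\Ind M$, and so does each
$cux_I$. By \eqref{annind} and Duflo's theorem, $cux_I\in\Ug\chi$. Therefore
\[
cu\Tr(z)=\sum_I(cux_I)\,z\,y_I\ \in\ \Ug\chi z\,\Ug\ \subseteq\ \Ug\wdchi .
\]
The central elements $c$ and $\Tr(z)$ are non-zero scalars modulo $\wdchi$, so
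$u\in\Ug\wdchi$. The opposite inclusion is obvious.\qed

\section{The superalgebras $\fsl(n,n)$ and $\fpsl(n,n)$}\label{sectsl}

In this section $\fg:=\fgl(n,n)$, $\fs:=\fsl(n,n)$ and $\fh':=\fh\cap\fs$. We allow
all triangular decompositions of $\fs$ and $\fpsl(n,n)$ inherited from $\fg$. These
include the distinguished one and all those defined by regular elements of their
own Cartan subalgebras. The Verma $\fs$-modules are the restrictions of the
$\wdM(\lambda)$. The coroots lie in $\fh'$, so $t\in\mathcal S(\fh')$, and strong
typicality again means $t(\lambda)\ne0$.

\subsection{}\label{derivation}
Choose a $W$-invariant $d\in\fh$ of supertrace $1$. Then
\[
\Ug=\bigoplus_{k\ge0}\cU(\fs)d^k,\qquad \Sh^W=\mathcal S(\fh')^W[d].
\]
The supertrace extends to a derivation $\partial$ of $\Ug$ with kernel $\cU(\fs)$.
For $s\in\CC$, the automorphism $\exp(s\partial)$ twists $\wdM(\eta)$ into
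$\wdM(\eta+s\str)$. Since $\partial t=0$, it follows that
$\partial c_f=c_{\partial f}$. Consequently
\[
c_f\in\cU(\fs)\ \text{ for }f\in\mathcal S(\fh')^W,\qquad
c_d\in c_1d+\cU(\fs).
\]

\subsection{}\label{slproof}
Let $t(\lambda)\ne0$. Let $L$ be the ideal of $\cU(\fs)$ generated by the central
elements $c_f-c_f(\lambda)$ with $f\in\mathcal S(\fh')^W$, and put
$q:=c_d-c_d(\lambda)$. Modulo $\Ug L+\Ug q$, the element $c_1$ is a non-zero
scalar. The relations $c_1c_{fg}=c_fc_g$ then show that every $c_f$ with
$f\in\Sh^W$ is a scalar modulo this ideal. So is every central element, because
$c_1\Zg$ consists of such $c_f$. Theorem~\ref{main} for $\fg$ now gives
\[
\Ann_{\Ug}\wdM(\lambda)=\Ug\wdchi=\Ug L+\Ug q .
\]
In $\Ug/\Ug L=\bigoplus_k(\cU(\fs)/L)\,d^k$ the element $q$ has degree one in $d$,
with leading coefficient $t(\lambda)^2\ne0$. Its non-zero multiples therefore have
positive degree. Hence $\Ann_{\cU(\fs)}\wdM(\lambda)=L$, which proves the theorem
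for $\fs$.

Finally, a Verma module over $\fpsl(n,n)$ is a Verma $\fs$-module on which the
identity matrix acts by zero. Its annihilator is the image of $L$, and is again
generated by central elements. This completes the proof of Theorem~\ref{main}.\qed

\section{Consequences}\label{sectcons}

Retain the notation of Section~\ref{sectproof}, and put $A:=\Ug/\Ug\wdchi$. For a
module $V$, let $F(V,V)$ be the $\ad\fg_0$-locally finite part of $\End_\CC V$. We
now also use two classical theorems.
\begin{itemize}
\item The map $\cU\to F(M,M)$ is surjective (Joseph \cite[6.4]{J}).
\item There is an $\ad\fg_0$-submodule $H_0\subseteq\cU([\fg_0,\fg_0])$, with finite
multiplicities, such that multiplication $H_0\otimes\Zo\to\cU$ is bijective
(Kostant \cite{Ko}).
\end{itemize}

\subsection{The algebra $A$}

\begin{cor}[\cite{G2,G3}]\label{morita}
The map $A\to F(\wdM,\wdM)$ is bijective. The image $e$ of $z$ in $A$ is an
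idempotent with $AeA=A$ and $eAe\cong\cU/\cU\chi$. In particular, $A$ is Morita
equivalent to $\cU/\cU\chi$.
\end{cor}

\begin{proof}
By Theorem~\ref{main}, $A$ is a subalgebra of $F:=F(\wdM,\wdM)$. The element $e$ is
a $\fg_0$-equivariant projection onto $M$, so
$eFe=F(M,M)=\cU e\cong\cU/\cU\chi$. By Lemma~\ref{trace}, $1\in AeA$. Hence
$F=A(eFe)A\subseteq A$.
\end{proof}

For $\fsl(n,n)$ and $\fpsl(n,n)$ both algebras are the same as for $\fgl(n,n)$.
Indeed, $\cU(\fs)\to A$ is onto by~\ref{slproof}, and $d$ acts on $\wdM$
semisimply with finitely many eigenvalues.

In the next statement modules are graded, and we do not distinguish a module from
its parity shift.

\begin{cor}[\cite{G2}]
The adjoint module $A$ is injective in the category of $\fg$-modules which are
sums of finite dimensional simple $\fg_0$-modules. For each finite dimensional
simple $\fg$-module $V$ one has $\dim\Hom_{\fg}(V,A)=\dim V^{\fh}$.
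\end{cor}

\begin{proof}
Up to a non-zero scalar, $a\mapsto\sum_Ix_I\otimes ey_Ia$ is a bimodule splitting
of the multiplication $\Ug\otimes_{\cU}A\to A$. The map
$u\otimes a\mapsto(\ad u)(1\otimes a)$ identifies $\Ind A$ with the adjoint module
$\Ug\otimes_{\cU}A$, since it induces the identity on the quotients of the
filtration $\mathcal F$. By the dual bases of Lemma~\ref{frob}, $\Ind A$ is also
coinduced from $\fg_0$. Hence it is injective, and so is its summand $A$.

The algebra $A$ depends only on $W\lambda$, so we may take $\lambda$ of minimal
height in its orbit. Then $\wdM$ is simple by~\ref{centre}, and so coincides with
the dual Verma module. Thus $\Hom_\fg(V,A)=\Hom_\fg(V\otimes\wdM,\wdM)$ is dual to
the $(\lambda-\rho)$-weight space of the $\fn^-$-coinvariants of $V\otimes\wdM$.
This weight space is $V^\fh$.
\end{proof}

\subsection{Separation Theorem for type I}
Let $\fg$ be of type I. Then $\fg_1=\fg_+\oplus\fg_-$, where $\fg_\pm$ are mutually
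dual $\fg_0$-modules with $[\fg_\pm,\fg_\pm]=0$. Let $X$ and $Y$ be the products of
bases of $\fg_+$ and $\fg_-$. The element $p:=XY$ commutes with $\cU$, and
$\fg_+p=p\,\fg_-=0$. The element $c_1$ is the square of the ghost element $T$ of
\cite{G1}. Put $R:=\Zg[T^{-2}]$.

\begin{thm}[\cite{G2}]
For $H:=(\ad\Ug)(H_0p)$, multiplication $H\otimes R\to\Ug[T^{-2}]$ is bijective.
\end{thm}

\begin{proof}
First exclude $\fsl(n,n)$ and $\fpsl(n,n)$. Then $R\cong\Sh^W[t^{-2}]$. Take
$\fn^+=\fn_0^+\oplus\fg_+$, so that $\rho_1$ is $W$-invariant and
$\wdM(\eta)=\Lambda\fg_-\otimes M(\eta+\rho_1)$. The element $p$ kills
$\fg_-\wdM(\eta)$ and acts on $M(\eta+\rho_1)$ by a scalar.

Let $t(\lambda)\neq0$. Evaluating weights on the central element of $\fg_0$ which
acts by $\pm1$ on $\fg_\pm$, we see that $\tau=\Delta_1^+$ satisfies (a) and (b).
So we may take $M=M(\lambda+\rho_1)$. As $AeA=A$, the element $e$ does not kill the
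non-zero submodule $\Lambda\fg_+\cdot YM$ of $\wdM$. This means that $pM\neq0$.
Hence $p$ is a non-zero multiple of $e$ in $A$, and $\Tr(p)(\lambda)\ne0$. Thus
$\Tr(p)$ is a unit of $R$.

Consider the map
\[
\Phi\colon(\Ind H_0)\otimes R\to\Ug[T^{-2}],\qquad
u\otimes h\otimes r\mapsto(\ad u)(hp)\,r .
\]
For $a\in\Zo$, Lemma~\ref{faithful} gives $c_1ap=c_fp$, where
$f(\eta):=a(\eta+\rho_1)$. So the image of $\Phi$ contains $\cU pR$. Since
$(\ad g)(up)=gup$ for $g\in\fg_-$, the image contains the left ideal
$\Lambda\fg_-\cU pR=\Ug pR$. Being $\ad\fg$-stable, it contains the two-sided ideal
generated by $p$, hence the unit $\Tr(p)$. Thus $\Phi$ is surjective.

Modulo a maximal ideal of $R$, the map $\Phi$ becomes a surjection $\Ind H_0\to A$.
By Corollary~\ref{morita}, as $\fg_0$-modules,
\[
A\cong\End(\Lambda\fg_-)\otimes F(M,M)\cong\Lambda\fg_1\otimes H_0\cong\Ind H_0 .
\]
The multiplicities are finite, so the surjection is bijective. The maximal ideals
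of $R$ have zero intersection, and therefore $\Phi$ is injective.

Now let $\fg=\fgl(n,n)$ and use the notation of~\ref{derivation}. Since
$H\subseteq\cU(\fs)$, passing to the kernel of $\partial$ gives
$H\otimes R'\cong\cU(\fs)[T^{-2}]$ with $R':=R\cap\ker\partial$. Here $R'$ is the
whole centre of $\cU(\fs)[T^{-2}]$, because this algebra and the central element
$c_d$ generate $\Ug[T^{-2}]$. In particular $\dim H^{\fs}=1$. Dividing by the
identity matrix, which lies in $R'$, gives the corresponding decomposition for
$\fpsl(n,n)$. The image of $R'$ is again the whole centre, since
$\dim H^{\fs}=1$.
\end{proof}

\end{document}
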